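\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prop}{\mathbb{P}}
\newcommand{\Type}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\CIC}{\mathsf{CIC}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\mk}{\mathsf{set}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dec}{\operatorname{\mathsf{dec}}}
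\newcommand{\enum}{\operatorname{\mathsf{enum}}}

\title{Synthetic Computability in Classical Coq:\\
The Exact Strength of Excluded Middle,\\ with and without Church's Thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what the Calculus of Inductive Constructions (CIC) proves about
numbers, predicates and numerical functions when excluded middle is assumed
but no choice principle is. A sentence of higher-order arithmetic with
function quantifiers is provable exactly if ZF with finitely many inaccessible
cardinals proves that it holds whenever the functions range over a Turing
ideal. For predicates, this means that excluded middle alone gives CIC the
consistency strength it has with choice: $n+2$ universes prove the consistency
of ZFC with $n$ inaccessibles, and this is optimal. For functions, it means
that Church's thesis can be added without any new theorem about numbers and
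predicates. As an application, synthetic undecidability is sound and complete.
A synthetic reduction between two definable problems is provable in classical
CIC exactly if that set theory proves the existence of a computable reduction.
\end{abstract}

\section{Introduction}

Synthetic computability, going back to Richman~\cite{Richman} and
Bauer~\cite{Bauer}, develops recursion theory without a machine model, by
working in a foundation whose functions may all be regarded as computable.
Carried over to Coq~\cite{FKS}, it has become a standard way of mechanising
undecidability proofs. A representative example is the classification of finite
first-order satisfiability by Kirst and Larchey-Wendling~\cite{KLW}. That work
also shows the limits of the method. Its negative results are reductions
between predicates, and the last step to undecidability is left as an informal
observation. Moreover, the authors avoid even function extensionality, since an
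added axiom might destroy the computability on which the reductions rely.

Behind this caution lie two questions about the underlying Calculus of
Inductive Constructions ($\CIC$). Is everything proved synthetically a theorem
of ordinary computability theory? And can every theorem of ordinary
computability theory be proved synthetically? The ordinary theory is classical,
so both questions concern $\CIC$ with excluded middle ($\EM$). Choice must be
left out, because $\EM$ together with unique choice gives every predicate a
characteristic function.

Concerning soundness, Forster~\cite{Forster} suggested that Church's thesis
($\CT$) is consistent with $\CIC+\EM$, and later work relies on combinations of
this kind (e.g.~\cite{FKM}). Consistency of $\CT$ has been proved for univalent
type theory~\cite{SwanUemura} and for Martin-L\"of type theory~\cite{Pedrot}.
Both have unique choice, so in both $\CT$ refutes $\EM$.

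Concerning completeness, one has to know how much strength survives without
choice. With choice, $\CIC$ corresponds to $\ZFC$ with finitely many
inaccessible cardinals~\cite{Werner,CarneiroThesis}. The constructions of models
of set theory obtain Replacement from a choice or description operator
(see also~\cite{KirstSmolka}), which is exactly what the synthetic approach
forbids. Carneiro~\cite{Carneiro} recently asked how strong $\CIC+\EM$ is on
its own, and showed that it proves the consistency of $\ZF$. Between this lower
bound and the known upper bound lies an infinite hierarchy of inaccessibles.

We answer both questions with one theorem. Consider sentences $\varphi$ of
higher-order arithmetic that may also quantify over functions $\Nat\to\Nat$.
Decidability, enumerability, many-one reducibility and $\CT$ are all expressed
in this language. Write $\varphi^\I$ for the set-theoretic reading of $\varphi$
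in which functions range over $\I$. Then (Theorem~\ref{thm:main})
\[
\CIC+\EM\vdash\varphi
\quad\text{iff}\quad
\ZF+\{\text{there are $n$ inaccessibles}\}_{n<\omega}
\vdash \varphi^\I\text{ for all Turing ideals }\I .
\]
So the predicates of classical $\CIC$ are those of a strong set theory, while
all it knows about its numerical functions is that they are closed under
relative computability.

The direction from left to right uses assemblies, a well-known tool. The main
work is in the converse. Without description, a proof that an ordinal exists
does not provide a term for it. Following Carneiro~\cite{Carneiro}, we obtain
the missing strength from recursion on proofs of accessibility. We let this
recursion follow \emph{ordinal definable} cofinal maps, which can be selected
without choice. It can then fail only at an ordinal that is inaccessible in an
inner model with the same higher-order arithmetic, and the Burali-Forti
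argument forces it to fail once for each universe that has a larger one
above it.

\smallskip
The contributions of this paper are the following:
\begin{itemize}
\item we characterise the theorems of $\CIC+\EM$ in higher-order arithmetic
  with functions (Theorem~\ref{thm:main});
\item we show that $n+2$ universes and $\EM$ prove the consistency of $\ZFC$
  with $n$ inaccessibles, but not with $n+1$ (Theorem~\ref{thm:strength});
\item we show that $\CT$ is conservative for sentences without function
  variables, and consistent with $\EM$, extensionality, quotients and
  relational choice taken together (Theorem~\ref{thm:ct});
\item we eliminate choice and extensionality from classical type-theoretic
  proofs of $\Pi^1_4$ sentences (Theorem~\ref{thm:choice});
\item we prove that the basic synthetic notions are sound and complete for
  their recursion-theoretic counterparts (Theorem~\ref{thm:dictionary}).
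\end{itemize}

\noindent
Section~\ref{sec:prelims} fixes the theories and their common language.
Section~\ref{sec:sound} constructs a model for every Turing ideal, and
Section~\ref{sec:complete} develops enough set theory inside $\CIC+\EM$ to prove
the converse. We collect the classification in Section~\ref{sec:final}, apply it
to synthetic undecidability in Section~\ref{sec:app}, and close with a
discussion in Section~\ref{sec:discussion}.

\section{Arithmetic in Type Theory and in Set Theory}\label{sec:prelims}

\subsection{Basics of the Type Theory}

The calculus $\CIC_m$ has the cumulative sorts
$\Prop:\Type_0:\dots:\Type_{m-1}$, with $\Prop$ impredicative. The last sort has
no type, so $X:\Type_{m-1}$ just says that $X$ is a type. We write $\CIC$ for the
union of all $\CIC_m$. Conversion is a typed judgement, as in~\cite{LeeWerner}.

There are dependent products $\forall x:X.\,Y\,x$. Each $\Type_i$ contains the
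empty type, the unit type and $\Nat$, and is closed under binary sums and
dependent sums $\Sigma x:X.\,Y\,x$. Equality and falsity are propositions that
eliminate into every sort. The other connectives and $\exists$ have their
impredicative definitions and eliminate only into $\Prop$.

Further inductive types are given by \emph{tree families}. Suppose we have a type
$I$, types $A\,x$ for $x:I$, types $B\,x\,a$ for $a:A\,x$, and indices
$d\,x\,a\,b:I$ for $b:B\,x\,a$. The associated family $W\,x$ has the constructor
\[
\mathsf{node}:\forall (x:I)\,(a:A\,x).\,
  \bigl(\forall b:B\,x\,a.\,W\,(d\,x\,a\,b)\bigr)\to W\,x
\]
and a dependent eliminator into every sort, with the usual computation rule. It
may be formed in $\Type_i$ if all $A\,x$ and $B\,x\,a$ are in $\Type_i$. It may be
formed in $\Prop$ if all $A\,x$ are propositions. In neither case is the size of
$I$ restricted. The main instance of the second case is the accessibility
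predicate $\Acc_\prec$ of a relation $\prec$ on $I$, where $A\,x:=\top$,
$B\,x\,a:=\Sigma y.\,y\prec x$, and $d$ returns $y$.

\begin{fact}\label{fact:mu}
From $t:\Nat\to\Nat$ and a proof of $\exists s.\,t\,s=0$ one can compute the
least $s$ with $t\,s=0$.
\end{fact}

\begin{proof}
Let $s'\prec s$ mean $s'=s+1\land t\,s\neq0$. The assumption implies the
proposition $\Acc_\prec\,0$, and the search proceeds by recursion on its proof.
\end{proof}

We consider the following additional assumptions.
\begin{itemize}
\item $\EM$ is the statement $\forall P:\Prop.\,P\lor\neg P$.
\item $\Ext$ consists of function extensionality, propositional extensionality
  and quotient types.
\item $\RC$ (\emph{relational choice}) says that every total relation between
  two types contains a total functional relation. It does not provide a function.
\item A \emph{choice operator} is a term of type
  $\forall X:\Type_i.\,(\exists x:X.\,\top)\to X$, for each $i$.
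\end{itemize}

\subsection{Inaccessibles and Turing Ideals}

A function into an ordinal $\eta$ is \emph{cofinal} if every $\beta<\eta$ is at
most some value of it. We use a notion of inaccessibility that is suited to $\ZF$
and agrees with the usual one in $\ZFC$ (cf.~\cite{BDL}).

\begin{definition}
An ordinal $\kappa>\omega$ is \emph{inaccessible} if there is no cofinal function
$x\to\kappa$ with $x\in V_\kappa$. The theory $\ZF_n$ is $\ZF$ together with the
existence of $n$ inaccessibles, and $\ZF_\omega$ is the union of all $\ZF_n$. The
theories $\ZFC_n$ and $\ZFC_\omega$ add the axiom of choice.
\end{definition}

An inaccessible $\kappa$ is a limit ordinal, and $V_\kappa$ contains the range of
every function $x\to V_\kappa$ with $x\in V_\kappa$. Moreover $\kappa$ remains
inaccessible in every inner model. By passing to $L$, the theories $\ZF_n$ and
$\ZFC_n$ are therefore equiconsistent.

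A \emph{Turing ideal} is a nonempty set $\I$ of functions $\omega\to\omega$ that
contains every function computable from finitely many of its members. The least
one is the set $\Rec$ of computable functions. The letter $\I$ always ranges over
Turing ideals.

\subsection{Representing Higher-Order Arithmetic}

Our language has variables of each order $k\geq0$, for numbers, sets of numbers,
sets of such sets, and so on. It also has function variables $f$. Terms are built
from number variables by $0$, successor, $+$, $\times$ and application $f(t)$.
The atomic formulas are equations between terms, and $x\in X$ for $X$ of order
one higher than $x$. All variables may be quantified. From now on, a
\emph{sentence} is a closed formula of this language. A formula is \emph{pure} if
it has no function variables.

\begin{definition}
The \emph{set-theoretic reading} $\varphi^\I$ of a formula lets variables of order
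$k$ range over $\pow^k(\omega)$ and function variables over $\I$. The
\emph{type-theoretic reading}, written just $\varphi$, uses the connectives of
$\Prop$. It lets function variables range over $\Nat\to\Nat$ and variables of
order $k$ over $N_k$, where
\[
N_0:=\Nat,\qquad
N_{k+1}:=\Sigma X:N_k\to\Prop.\ \forall xy.\,x\simeq_k y\to X\,x\to X\,y .
\]
Here $\simeq_0$ is equality and $X\simeq_{k+1}Y$ means
$\forall x.\,X\,x\leftrightarrow Y\,x$.
\end{definition}

The invariance condition is the usual way of reading sets as predicates without
assuming extensionality. It is vacuous for sets of numbers.

\subsection{Synthetic (Un-)decidability}

For predicates $p$ and $q$ on numbers, the synthetic notions of~\cite{FKS,KLW}
take the following form once Booleans and options are coded as numbers:
\begin{align*}
\dec p &\;:=\; \exists f.\,\forall x.\ p\,x\leftrightarrow f(x)=0,\\
\enum p &\;:=\; \exists f.\,\forall x.\ p\,x\leftrightarrow\exists s.\,f(s)=x+1,\\
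p\preceq q &\;:=\; \exists f.\,\forall x.\ p\,x\leftrightarrow q\,(f(x)).
\end{align*}
With arithmetical definitions of Kleene's $T$ and $U$, Church's thesis is the
sentence
\[
\CT\;:=\;\forall f.\,\exists c.\,\forall x.\,\exists y.\ T(c,x,y)\land U(y)=f(x).
\]
Note that $\CT^\I$ holds exactly if $\I=\Rec$.

\section{A Model for Every Turing Ideal}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
If $\CIC_{n+1}+\EM+\Ext$ proves a sentence $\varphi$, then $\ZF_n$ proves
$\forall\I.\,\varphi^\I$. The same holds with $\RC$ added to the type theory and
$\ZFC_n$ in place of $\ZF_n$.
\end{theorem}

\begin{proof}
The given derivation is interpreted by Lemmas~\ref{lem:formers},
\ref{lem:trees} and~\ref{lem:axioms} below.
\end{proof}

For the rest of the section we work in $\ZF_n$, and fix inaccessibles
$\kappa_0<\dots<\kappa_{n-1}$ and a Turing ideal $\I$. The ingredients are known:
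assemblies~\cite{vanOosten}, their use for predicative universes~\cite{Luo},
classical propositions among them (used for instance in~\cite{KPT}), and Aczel's
encoding of functions~\cite{Aczel99,LeeWerner}. We give the details because we
need accessibility on large types, an arbitrary ideal, and a metatheory without
choice.

\subsection{Realisers and Assemblies}

Extend the untyped $\lambda$-calculus by a constant $o_f$ for each $f\in\I$, with
reductions $o_f\,\overline k\to\overline{f(k)}$ on Church numerals. This is an
orthogonal combinatory reduction system and hence confluent~\cite{KOR}. Let
$\Lambda$ be the set of closed terms modulo conversion. Application on $\Lambda$
is total. We have pairs $\langle r,s\rangle$ with projections $\pi_1,\pi_2$, a
recursor for numerals, and a fixed-point combinator.

\begin{lemma}\label{lem:representable}
A function $g:\omega\to\omega$ lies in $\I$ iff some $e\in\Lambda$ satisfies
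$e\,\overline k=\overline{g(k)}$ for all $k$.
\end{lemma}

\begin{proof}
If $g\in\I$, take $o_g$. Conversely, by confluence, $e\,\overline k$ reduces to
$\overline{g(k)}$ and to no other numeral. Such a reduction can be searched for
with oracles for the finitely many constants in a term representing $e$.
\end{proof}

\begin{definition}
An \emph{assembly} $A$ is a set $|A|$ with a relation $r\Vdash a$ between
$\Lambda$ and $|A|$ such that every element has a realiser. For a set $X$, the
assembly $\nabla X$ has carrier $X$, and every $r$ realises every element. Given
assemblies $B_a$ for $a\in|A|$, a function $g$ with $g(a)\in|B_a|$ is
\emph{tracked} by $e$ if $r\Vdash a$ implies $e\,r\Vdash g(a)$.
\end{definition}

Contexts denote assemblies. A type in a context denotes an arbitrary family of
assemblies, and a term denotes a function into that family which has a tracker.
Conversion is equality of families and of functions. Context extension is the
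dependent sum defined below. This gives a category with families, in which the
syntax is interpreted by induction on derivations~\cite{Hofmann} once the type
formers are supplied.

We define each former over a single element of the context, so that it commutes
with substitution. For a term former we must then give a realiser that is
computed from realisers of the term arguments and does not depend on the type
arguments.

\subsection{Interpreting the Type Formers}

\begin{lemma}\label{lem:formers}
Assemblies interpret the sorts, products, sums, base types and equality of
$\CIC_{n+1}$.
\end{lemma}

\begin{proof}
\emph{Sorts.} Interpret $\Prop$ as
$\nabla\{\nabla\emptyset,\nabla\{\emptyset\}\}$, and call its two elements false
and true. For $i<n$, interpret $\Type_i$ as $\nabla$ of the set of assemblies with
carrier in $V_{\kappa_i}$. This set is included in $V_{\kappa_i}$, so it belongs to
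$V_{\kappa_{i+1}}$ if $i+1<n$. The last sort $\Type_n$ stands for all assemblies.
Every function into some $\nabla X$ is tracked. Hence the terms of a sort are
exactly the families of its elements, and cumulativity is inclusion.

\emph{Products.} For a function $g$ let $\tr g:=\{(a,z)\mid z\in g(a)\}$, so that
$g(a)=\{z\mid(a,z)\in\tr g\}$. The product of $(B_a)_{a\in|A|}$ consists of the
sets $\tr g$ for tracked $g$, realised by the trackers of $g$. Abstraction and
application are realised by those of $\Lambda$, and $\beta$ and $\eta$ hold.
Enlarging the $B_a$ by new elements enlarges the product by new elements, which
covers cumulativity under products.

Suppose all $B_a$ are propositions. If one of them is false, the product is
$\nabla\emptyset$. Otherwise the only function is constantly $\emptyset$. Its trace
is $\emptyset$, and every $e$ tracks it because application is total. So the
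product is literally $\nabla\{\emptyset\}$. Thus $\Prop$ is impredicative, and
$\forall$ has its ordinary meaning.

\emph{Sums and base types.} The dependent sum consists of the pairs $(a,b)$ with
$b\in|B_a|$, where $e\Vdash(a,b)$ iff $\pi_1e\Vdash a$ and $\pi_2e\Vdash b$. The
type $\Nat$ has carrier $\omega$, with $\overline k$ the only realiser of $k$. Its
eliminator is given by recursion and is tracked by the recursor. Binary sums are
dependent sums over the subassembly $\{0,1\}$ of $\Nat$. The empty type and
falsity are $\nabla\emptyset$, and the unit type is $\nabla\{\emptyset\}$. By
inaccessibility, products and sums of assemblies in $\Type_i$ stay in $\Type_i$.

\emph{Equality.} The proposition $a=b$ is true iff $a$ and $b$ are the same
element. In that case the source and target of the eliminator are the same
assembly, so the identity interprets and tracks it.
\end{proof}

\begin{lemma}\label{lem:trees}
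Assemblies interpret tree families in $\Type_i$ and in $\Prop$, with elimination
into all sorts.
\end{lemma}

\begin{proof}
Let $I,A,B,d$ be given, with $d$ tracked by $\delta$.

\emph{Formation in $\Type_i$.} A \emph{raw tree at $x$} is a pair $(a,\tr g)$
where $a\in|A\,x|$ and $g$ maps each $b\in|B\,x\,a|$ to a raw tree at
$d\,x\,a\,b$. This is a definition by recursion on rank. A \emph{path from $x_0$}
is a finite sequence $(a_0,b_0,\dots,a_k)$ with $a_j\in|A\,x_j|$,
$b_j\in|B\,x_j\,a_j|$ and $x_{j+1}=d\,x_j\,a_j\,b_j$. By induction, a raw tree is
determined by the set of paths that it contains. So the raw trees at $x$ form a
set, which is the image of a set of sets of paths.

Let $i<n$. The paths from $x$ of each fixed length form an element of
$V_{\kappa_i}$, by induction on the length, and hence so do all paths from $x$.
Each raw tree is in $V_{\kappa_i}$, by induction on the tree. By inaccessibility,
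the set of raw trees at $x$ is in $V_{\kappa_i}$, whatever the size of $I$.

Define recursively that $e\Vdash(a,\tr g)$ iff $\pi_1e\Vdash a$ and
$\pi_2e\,u\Vdash g(b)$ whenever $u\Vdash b$. Let $W\,x$ consist of the raw trees
at $x$ that have a realiser. The constructor is pairing.

\emph{Formation in $\Prop$.} Let $X\subseteq|I|$ be the least set that contains
$x$ whenever $A\,x$ is true and all $d\,x\,\emptyset\,b$ are in $X$. Let $W\,x$ be
true iff $x\in X$, which validates the constructor. We regard the element of a true
$W\,x$ as a tree with label $a=\emptyset$ and subtrees $g(b)=\emptyset$ at the
indices $d\,x\,\emptyset\,b$. Since $X$ is least, this subtree relation on pairs
(index, tree) is well-founded. For every $e$ it is again true that
$\pi_1e\Vdash a$ and $\pi_2e\,u\Vdash g(b)$.

\emph{Elimination, in both cases.} Let $C(x,t)$ be a family of assemblies and $s$ a
step function tracked by $\sigma$. The fixed-point combinator gives, uniformly in
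$\sigma$ and $\delta$, a term $\rho$ with
\[
\rho\,r\,e=\sigma\,r\,(\pi_1e)\,(\pi_2e)\,
  \bigl(\lambda u.\,\rho\,(\delta\,r\,(\pi_1e)\,u)\,(\pi_2e\,u)\bigr).
\]
By well-founded recursion we define $R(x,t)\in|C(x,t)|$, and at the same time show
that $\rho\,r\,e\Vdash R(x,t)$ for all $r\Vdash x$ and $e\Vdash t$. Let $t$ have
label $a$ and subtrees $g(b)$, and put $h(b):=R(d\,x\,a\,b,\,g(b))$. For any such
$r$ and $e$, the last argument of $\sigma$ above tracks $h$, by the induction
hypothesis. Such $r$ and $e$ exist, so $\tr h$ belongs to the appropriate product
and we may put $R(x,t):=s(x,a,\tr g,\tr h)$. The equation for $\rho$ gives the claim
about realisers. The computation rule holds by definition.
\end{proof}

\begin{lemma}\label{lem:axioms}
The model validates $\EM$ and $\Ext$, and it validates $\RC$ if the axiom of choice
holds. A sentence $\varphi$ is true in the model iff $\varphi^\I$ holds.
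\end{lemma}

\begin{proof}
There are two propositions and $\forall$ has its ordinary meaning. Hence the
impredicatively defined connectives and $\exists$ have their classical meaning, and
$\EM$ holds. Equivalent propositions are equal, and so are the traces of pointwise
equal functions. The quotient of $A$ by a relation consists of the classes of the
generated equivalence relation, each realised by the realisers of its members. A
function that respects the relation descends to the quotient with the same tracker.

Every function into $\Prop$ is tracked, and by every term. So the predicates and
relations of the model are all predicates and relations on the carriers. This gives
$\RC$ from choice. By induction on $k$ it also identifies $|N_k|$ with
$\pow^k(\omega)$ and $\simeq_k$ with equality. Lemma~\ref{lem:representable}
identifies $|\Nat\to\Nat|$ with $\I$. The last claim follows by induction on
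formulas.
\end{proof}

\section{Set Theory without Description}\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
If $\ZF_n$ proves $\forall\I.\,\varphi^\I$, then $\CIC_{n+2}+\EM$ proves $\varphi$.
Moreover, $\CIC_{n+2}+\EM$ proves $\Con(\ZFC_n)$.
\end{theorem}

The proof occupies this section and is assembled in
Section~\ref{sec:summary}. We fix $n$ and, unless stated otherwise, reason inside
$\CIC_{n+2}+\EM$. No extensionality, proof irrelevance or choice is assumed.

\subsection{Sets as Trees}

We recall Aczel's interpretation~\cite{Aczel78,Werner}. For $i\leq n$, let
$\St_i:\Type_{i+1}$ be the type of trees $\mk(A,f)$ with $A:\Type_i$ and
$f:A\to\St_i$. For $t=\mk(A,f)$ write $|t|:=A$ and $t[a]:=f\,a$. Equivalence and
membership are given by
\[
s\approx t\;:=\;(\forall a\,\exists b.\,s[a]\approx t[b])\land
  (\forall b\,\exists a.\,s[a]\approx t[b]),
\qquad
s\in t\;:=\;\exists b.\,s\approx t[b].
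\]
Pairs, von Neumann numerals, $\omega$ and $\omega+\omega$ are defined directly, and
we have the operations
\begin{align*}
\{x\in t\mid P\,x\}&:=\mk\bigl(\Sigma a.\,P\,t[a],\ \lambda(a,h).\,t[a]\bigr),\\
\textstyle\bigcup t&:=\mk\bigl(\Sigma a.\,|t[a]|,\ \lambda(a,b).\,t[a][b]\bigr),\\
\pow\,t&:=\mk\bigl(|t|\to\Prop,\
   \lambda X.\,\mk(\Sigma a.\,X\,a,\ \lambda(a,h).\,t[a])\bigr),\\
V_t&:=\textstyle\bigcup\mk\bigl(|t|,\ \lambda a.\,\pow\,V_{t[a]}\bigr).
\end{align*}
A \emph{class} is any $\approx$-invariant predicate. For $i\leq j$ the \emph{lift}
$\iota:\St_i\to\St_j$ is given by $\iota\,\mk(A,f):=\mk(A,\iota\circ f)$.

\begin{fact}\label{fact:zermelo}
With $\approx$ as equality, $\St_i$ satisfies Extensionality, Pairing, Union, Power
Set and Infinity, as well as Separation and $\in$-induction for all classes. For
ordinals $\alpha$, the sets $V_\alpha$ satisfy the usual recursion, and every set
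belongs to one of them. Lifts preserve and reflect $\approx$ and $\in$. Up to
$\approx$, they compose and commute with pairs, $\bigcup$, $\pow$ and $V$.
\end{fact}

\begin{proof}
The axioms are standard~\cite{Werner,KirstSmolka}. By induction on trees, $V$
respects $\approx$, so $V_t$ is the union of the $\pow\,V_x$ for $x\in t$. Define
$\operatorname{rk}t:=\bigcup\mk(|t|,\lambda a.\,\operatorname{rk}t[a]+1)$. Induction on
$t$ shows that this is an ordinal with $t\subseteq V_{\operatorname{rk}t}$. The claims
on lifts follow by induction on trees and by unfolding the operations.
\end{proof}

From now on, ``set'' means an element of $\St:=\St_n$. By $\EM$, the ordinals are
linearly ordered and every nonempty class of ordinals has a least element. A set is
\emph{$i$-small} if it is equivalent to the lift of a tree in $\St_i$. Elements of
$i$-small sets are $i$-small. So are subsets, by Separation in $\St_i$.

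Put $\theta_{-1}:=\omega+\omega$, which is $0$-small. For $0\leq i<n$, let $\theta_i$
be the set of ordinals in $\mk(\St_i,\iota)$, that is, the set of $i$-small ordinals.

\begin{fact}\label{fact:theta}
For $0\leq i<n$, the set $\theta_i$ is an ordinal above $\theta_{i-1}$. It is
$(i+1)$-small but not $i$-small.
\end{fact}

\begin{proof}
It is a transitive set of ordinals. It is $(i+1)$-small because
$\St_i:\Type_{i+1}$, and it is not $i$-small because $\theta_i\notin\theta_i$.
Finally, $\theta_{i-1}$ is $i$-small and thus belongs to $\theta_i$.
\end{proof}

What is missing is Replacement. A family of sets given by a \emph{function} on a
small type can be collected with $\mk$, but a family given by a functional
\emph{relation} cannot be collected in this way.

\subsection{Reachable Ordinals}

A set $x$ is \emph{ordinal definable} if, for some ordinal $\delta$, it is the unique
element of $V_\delta$ that satisfies in $V_\delta$ some first-order formula with
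ordinal parameters. Compare such definitions by $\delta$, then by the code of the
formula, then by the number of parameters, and then lexicographically. This is a
well-ordering. So every nonempty class of ordinal definable sets has a \emph{first}
element, namely the one with the least definition. All this makes sense in $\St$. In
$\ZF$ it agrees with the usual notion, by the reflection theorem~\cite{Jech}.

\begin{definition}\label{def:reachable}
An ordinal $\eta>0$ is \emph{reachable} if there are $\gamma<\eta$ and an ordinal
definable cofinal function $V_{\gamma+1}\to\eta$. Otherwise it is \emph{unreachable}.
\end{definition}

A constant function shows that successor ordinals are reachable, so unreachable
ordinals are limits. The next two lemmas explain their use.

\begin{lemma}\label{lem:worldly}
If $\kappa>\omega$ is unreachable, then $V_\kappa$ satisfies $\ZF$.
\end{lemma}

\begin{proof}
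As $\kappa$ is a limit above $\omega$, it suffices to prove Collection. Let
$\psi(x,y,p)$ be a formula and $a,p\in V_\beta$ with $\beta<\kappa$. Define
$c:V_{\beta+2}\to\kappa$ as follows. A pair $(x,q)\in V_\beta\times V_\beta$ is sent
to the least $\alpha<\kappa$ such that $V_\kappa\vDash\psi(x,y,q)$ for some
$y\in V_\alpha$, if there is one. All other arguments are sent to $0$. The function
$c$ is a subset of $V_\kappa$ that is definable over $V_\kappa$ from $\beta$, so it is
ordinal definable in $V_{\kappa+1}$. Hence it is bounded by some $\alpha<\kappa$, and
$V_\alpha$ contains a witness for every $x\in a$ that has one.
\end{proof}

\begin{lemma}[in $\ZF$]\label{lem:inner}
Every unreachable $\kappa>\omega+\omega$ is inaccessible in $L(V_{\omega+\omega})$.
\end{lemma}

\begin{proof}
We use the standard facts that $L(V_{\omega+\omega})$ is an inner model of $\ZF$
containing $V_{\omega+\omega}$, and that there is a definable surjection $\Psi$ from
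$\mathrm{Ord}\times V_{\omega+\omega}$ onto it (see~\cite[Chapter~13]{Jech}). Let
$f=\Psi(\xi,p)$ be a function $x\to\kappa$, where $x\subseteq V_\beta$ and
$\omega+\omega\leq\beta<\kappa$. Define $c:V_{\beta+2}\to\kappa$ by sending a pair
$(q,y)\in V_{\omega+\omega}\times V_\beta$ to $\Psi(\xi,q)(y)$, if this is defined and
is an ordinal below $\kappa$. All other arguments are sent to $0$. Then $c$ is
definable from $\xi$, $\beta$ and $\kappa$, so it is not cofinal. Its range includes
that of $f$, so $f$ is not cofinal either.
\end{proof}

\subsection{From Descriptions to Trees}

A predicate $P:\St\to\Prop$ \emph{names} an ordinal $\eta$ if
$\forall z.\,P\,z\leftrightarrow z\approx\eta$. Every ordinal that we can describe has
a name given by a term, even if we have no term for the ordinal itself. The key lemma
turns names into small trees, as long as no unreachable ordinal is in the way.

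\begin{lemma}\label{lem:reify}
Let $i\leq n$, let $\theta$ be an $i$-small ordinal, and let $K$ be a downward closed
class of ordinals whose members above $\theta$ are all reachable. Then there exists a
function $F:(\St\to\Prop)\to\St_i$ such that $\iota(F\,P)\approx V_\eta$ whenever $P$
names an ordinal $\eta$ in $K$.
\end{lemma}

\begin{proof}
The claim is a proposition, so we may take $v:\St_i$ with $\iota\,v\approx V_\theta$.

\emph{Canonical cofinal maps.} For each nonzero $\eta$ in $K$ we describe an ordinal
$\gamma_\eta<\eta$, and an ordinal $c_\eta(x)<\eta$ for every set $x$.
\begin{itemize}
\item If $\eta\leq\theta$, then $\gamma_\eta$ is $0$, and $c_\eta(x)$ is $x$ for
  $x\in\eta$ and $0$ otherwise.
\item If $\eta>\theta$, then $\gamma_\eta$ is the least $\gamma$ as in
  Definition~\ref{def:reachable}. The map $c_\eta$ is the first ordinal definable
  cofinal function $V_{\gamma_\eta+1}\to\eta$, extended by the value $0$.
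\end{itemize}
In both cases $c_\eta$ is cofinal on $\pow(V_\theta\cup V_{\gamma_\eta})$, and
therefore
\begin{equation}\label{eq:cover}
y\in V_\eta\quad\text{iff}\quad
y\subseteq V_{c_\eta(x)}\text{ for some }x\in\pow(V_\theta\cup V_{\gamma_\eta}).
\end{equation}
The expressions $\gamma_\eta$ and $c_\eta(x)$ are descriptions and not terms. However,
``$z\approx\gamma_\eta$'' and ``$z\approx c_\eta(x)$'' abbreviate propositions that are
invariant under $\approx$ in all variables. For any predicate $P$ and set $x$ we thus
have the terms
\begin{align*}
P^-&:=\lambda z.\,\exists\eta.\ P\,\eta\land K\,\eta\land0<\eta\land z\approx\gamma_\eta,\\
P^x&:=\lambda z.\,\exists\eta.\ P\,\eta\land K\,\eta\land0<\eta\land z\approx c_\eta(x).
\end{align*}
If $P$ names a nonzero $\eta$ in $K$, then $P^-$ names $\gamma_\eta$ and $P^x$ names
$c_\eta(x)$.

\emph{The recursion.} Let $Q\prec P$ mean that $Q$ and $P$ name ordinals $\beta$ and
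$\eta$ with $\beta<\eta$. By $\in$-induction on $\eta$, all names of $\eta$ are
accessible. Every predecessor of an arbitrary predicate is a name, so all predicates
are accessible.

Given $P$ and $r:\forall Q.\,Q\prec P\to\St_i$, define
\begin{align*}
D_h&:=\pow\,(v\cup r\,P^-\,h)\qquad\text{for }h:P^-\prec P,\\
J&:=\Sigma\,h:P^-\prec P.\ \Sigma\,a:|D_h|.\ P^{\,\iota D_h[a]}\prec P,\\
\Phi\,P\,r&:=\textstyle\bigcup\mk\bigl(J,\
   \lambda(h,a,h').\ \pow\,(r\,P^{\,\iota D_h[a]}\,h')\bigr).
\end{align*}
The components $h$ and $h'$ range over proofs of propositions, and $|D_h|:\Type_i$.
Hence $J:\Type_i$ and $\Phi\,P\,r:\St_i$, although these propositions speak about the
large type $\St$. Eliminating $\Acc_\prec$ with the step function $\Phi$ gives
$F_0:\forall P.\,\Acc_\prec P\to\St_i$. Let $F\,P$ be $F_0\,P$ applied to the proof of
accessibility from the previous paragraph.

\emph{Correctness.} We show by dependent induction on $w:\Acc_\prec P$ that
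$\iota(F_0\,P\,w)\approx V_\eta$ whenever $P$ names an $\eta$ in $K$. In the induction
step, $F_0\,P\,w$ computes to $\Phi\,P\,r$, and the induction hypothesis applies to
every value $r\,Q\,h$, whichever proof $h$ is supplied.

If $\eta$ is $0$, then $P$ has no predecessor. So $J$ is empty and $\Phi\,P\,r$ is the
empty set. Otherwise $P^-\prec P$ holds. For each proof $h$ of this, the induction
hypothesis gives $\iota D_h\approx\pow(V_\theta\cup V_{\gamma_\eta})$. Thus
$x:=\iota D_h[a]$ runs through the elements of this set, up to $\approx$, as $a$ runs
through $|D_h|$. For each such $x$ we have $P^x\prec P$, and each proof $h'$ of this
satisfies $\iota(r\,P^x\,h')\approx V_{c_\eta(x)}$. By~\eqref{eq:cover}, the sets
$\iota(\Phi\,P\,r)$ and $V_\eta$ have the same elements.
\end{proof}

\subsection{One Unreachable Ordinal per Universe}

\begin{lemma}\label{lem:gap}
For $0\leq i<n$ there is an unreachable $\kappa_i$ with
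$\theta_{i-1}<\kappa_i\leq\theta_i$.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma~\ref{lem:reify} applies to the $i$-small ordinal
$\theta_{i-1}$ and the class of ordinals $\eta\leq\theta_i$. Applying $F$ to the name
$\lambda z.\,z\approx\theta_i$ shows that $V_{\theta_i}$ is $i$-small. So is its subset
$\theta_i$, which contradicts Fact~\ref{fact:theta}.
\end{proof}

The last universe yields a model of $\ZF$ around these ordinals. Satisfaction in a
class is defined by recursion on first-order formulas, with $\approx$ as equality.

\begin{theorem}\label{thm:model}
There is a class $M$, equal to $\St$ or to some $V_\kappa$, which contains
$V_{\omega+\omega}$ and satisfies $\ZF$ together with the statement that there are $n$
unreachable ordinals above $\omega+\omega$.
\end{theorem}

\begin{proof}
If there is an unreachable $\kappa>\theta_{n-1}$, take $M:=V_\kappa$, which satisfies
$\ZF$ by Lemma~\ref{lem:worldly}.

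Otherwise take $M:=\St$. Lemma~\ref{lem:reify} applies with $i:=n$,
$\theta:=\theta_{n-1}$ and the class of all ordinals. To prove Collection, let $R$ be an
invariant relation with $\forall x\in t.\,\exists y.\,R\,x\,y$. For $a:|t|$, let
$P_a\,z$ say that $z$ is the least ordinal such that $V_z$ contains some $y$ with
$R\,t[a]\,y$. This predicate names an ordinal. Hence
$\bigcup\mk(|t|,\lambda a.\,F\,P_a)$ contains a witness for each $x\in t$. Together with
Fact~\ref{fact:zermelo}, this gives $\ZF$.

In both cases $M$ contains $V_{\omega+\omega}$ and the ordinals
$\kappa_0<\dots<\kappa_{n-1}$ of Lemma~\ref{lem:gap}. The ranks $V_\delta$ of $M$ are
those of $\St$. So a function that is ordinal definable in $M$ is ordinal definable in
$\St$, and the $\kappa_i$ remain unreachable in $M$.
\end{proof}

\subsection{Summary: From Set Theory back to Type Theory}\label{sec:summary}

It remains to compare the arithmetic of $\St$ with that of the type theory. Each
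$f:\Nat\to\Nat$ has a graph $\hat f$ in $\St$. Put
$\I_0:=\mk(\Nat\to\Nat,\lambda f.\,\hat f)$.

\begin{lemma}\label{lem:transfer}
In $\St$, the set $\I_0$ is a Turing ideal. For each sentence $\varphi$, it is provable
that $\varphi$ holds iff $\St$ satisfies $\varphi^{\I_0}$.
\end{lemma}

\begin{proof}
The numerals $e_0:\Nat\to\St$ give a bijection onto $\omega$, up to $\approx$. By
induction it preserves every primitive recursive function.

The set $\I_0$ is nonempty and closed under interleaving of two functions. So it
suffices to consider a function $g$ of $\St$ that is computable from a single $\hat f$.
By Kleene's normal form theorem there are fixed primitive recursive functions $t,u$ and
a number $c$ with the following property. For every $x$ there is an $s$ with
$t(c,x,f{\restriction}s)=0$, and $g(x)=u(c,x,f{\restriction}s)$ for the least such $s$.
Here $f{\restriction}s$ codes the first $s$ values of $f$. By Fact~\ref{fact:mu}, this
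search defines a function $\Nat\to\Nat$. Its graph is $g$, so $g\in\I_0$.

Now define $e_{k+1}:N_{k+1}\to\St$ by
$e_{k+1}\,X:=\mk(\Sigma x.\,X\,x,\ \lambda(x,h).\,e_k\,x)$. By induction on $k$ we have
$e_k\,x\approx e_k\,y$ iff $x\simeq_ky$, and $e_k\,x\in e_{k+1}\,X$ iff $X\,x$. Moreover
$e_k$ maps onto $\pow^k(\omega)$ up to $\approx$, since a set
$a\subseteq\pow^k(\omega)$ is the image of $\lambda x.\,e_k\,x\in a$. The map
$f\mapsto\hat f$ is onto $\I_0$ and respects application. The equivalence follows by
induction on formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $T_n$ be $\ZF$ together with the existence of $n$ unreachable ordinals above
$\omega+\omega$. By Lemma~\ref{lem:inner}, $T_n$ proves that each axiom of $\ZF_n$ holds
in $L(V_{\omega+\omega})$. The statement $\forall\I.\,\varphi^\I$ speaks only about
$V_{\omega+\omega}$, which is the same in this inner model. So if $\ZF_n$ proves it, then
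$T_n$ does.

Classical first-order deduction is sound in the presence of $\EM$. Hence the statement
holds in the class $M$ of Theorem~\ref{thm:model}. It then holds in $\St$, which has the
same $V_{\omega+\omega}$. Instantiating it with $\I_0$ gives $\varphi$, by
Lemma~\ref{lem:transfer}.

The class $M$ also witnesses $\Con(T_n)$. Passing to $L(V_{\omega+\omega})$ and then to
$L$ interprets $\ZFC_n$ in $T_n$. The resulting implication
$\Con(T_n)\to\Con(\ZFC_n)$ is finitary and thus provable in the type theory.
\end{proof}

The same proof has a variant with choice on both sides.

\begin{theorem}\label{thm:completeRC}
If $\ZFC_n$ proves $\forall\I.\,\varphi^\I$, then $\CIC_{n+2}+\EM+\Ext+\RC$ proves
$\varphi$.
\end{theorem}

\begin{proof}
Apply $\RC$ to the total relation $\lambda P\,x.\,(\exists y.\,P\,y)\to P\,x$ between
predicates and sets. We obtain a relation that selects one element from each nonempty
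class. By $\Ext$, the selected element depends only on the extension of the class.

Now delete ``ordinal definable'' from Definition~\ref{def:reachable}, and use the
selected cofinal function in place of the first one in Lemma~\ref{lem:reify}.
Lemmas~\ref{lem:worldly}, \ref{lem:reify} and~\ref{lem:gap} and
Theorem~\ref{thm:model} keep their proofs. Unreachable ordinals above $\omega$ are now
inaccessible. The selection relation and Separation give the axiom of choice in $M$. So
$M$ itself satisfies $\ZFC_n$, and we conclude with Lemma~\ref{lem:transfer}.
\end{proof}

\section{Final Classification}\label{sec:final}

The offset in the number of universes disappears when all of them are allowed.

\begin{theorem}[Full Classification]\label{thm:main}
For every sentence $\varphi$ the following are equivalent:
\begin{description}
\item[(a)] $\CIC+\EM$ proves $\varphi$;
\item[(b)] $\CIC+\EM+\Ext$ proves $\varphi$;
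\item[(c)] $\ZF_\omega$ proves that $\varphi^\I$ holds for all Turing ideals $\I$.
\end{description}
Moreover, $\CIC+\EM+\Ext+\RC$ proves $\varphi$ iff $\ZFC_\omega$ proves
$\forall\I.\,\varphi^\I$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:sound}, \ref{thm:complete} and~\ref{thm:completeRC}, since each
derivation uses only finitely many universes or inaccessibles.
\end{proof}

In particular, $\CIC+\EM$ and $\ZF_\omega$ prove the same pure sentences. For a fixed
number of universes we obtain matching bounds.

\begin{theorem}[Exact Strength]\label{thm:strength}
$\CIC_{n+2}+\EM$ proves $\Con(\ZFC_n)$. If $\ZFC_{n+1}$ is consistent, then not even
$\CIC_{n+2}+\EM+\Ext+\RC$ proves $\Con(\ZFC_{n+1})$.
\end{theorem}

\begin{proof}
The first claim is part of Theorem~\ref{thm:complete}. A proof as in the second claim
would give $\ZFC_{n+1}\vdash\Con(\ZFC_{n+1})$ by Theorem~\ref{thm:sound}, against
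G\"odel's second incompleteness theorem.
\end{proof}

\begin{theorem}[Church's Thesis]\label{thm:ct}
$\CIC+\EM+\CT$ proves a sentence $\varphi$ iff $\ZF_\omega$ proves $\varphi^{\Rec}$, and
the same holds with $\Ext$ added. Hence $\Ext+\CT$ is conservative over $\CIC+\EM$ for
pure sentences. The theories
\[
\CIC+\EM,\qquad \CIC+\EM+\Ext+\RC+\CT,\qquad \ZFC_\omega
\]
are equiconsistent.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\CT\to\varphi$. Since $\CT^\I$ holds exactly for
$\I=\Rec$, the statement $\forall\I.\,(\CT\to\varphi)^\I$ is equivalent to
$\varphi^{\Rec}$. For pure $\varphi$ the ideal plays no role, which gives conservativity.
For the last claim, apply Theorem~\ref{thm:main} to $0=1$ and to $\CT\to0=1$, and recall
that $\ZF_\omega$ and $\ZFC_\omega$ are equiconsistent.
\end{proof}

Classical libraries, such as those of Lean, assume $\Ext$ and a choice operator. The
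latter contradicts $\CT$ in the presence of $\EM$. Nevertheless, a large class of its
consequences can be imported into a synthetic development. By a $\Pi^1_4$ sentence we
mean a pure sentence with four alternating quantifiers over sets of numbers, the first
universal, followed by an arithmetical formula.

\begin{theorem}[Elimination of Choice]\label{thm:choice}
Every $\Pi^1_4$ sentence provable in $\CIC+\EM+\Ext$ with a choice operator is provable
in $\CIC+\EM$.
\end{theorem}

\begin{proof}
In Section~\ref{sec:sound}, identify all elements of $\Lambda$. Every function is then
tracked, and we obtain the set-theoretic model of~\cite{Werner,CarneiroThesis}.
Lemmas~\ref{lem:formers} and~\ref{lem:trees} are unaffected, and so is
Lemma~\ref{lem:axioms} for pure sentences. A choice function on $V_{\kappa_i}$ interprets
the choice operator on $\Type_i$. So the given sentence is provable in some $\ZFC_n$.

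Write it as $\forall X\,\exists Y.\,\psi$ with $\psi$ in $\Pi^1_2$, and argue in $\ZF_n$.
For $X\subseteq\omega$, the inner model $L[X]$ satisfies $\ZFC_n$ and thus contains a $Y$
for which it satisfies $\psi$. By Shoenfield's absoluteness theorem~\cite{Jech}, which
is a theorem of $\ZF$, the formula $\psi$ is true of $X$ and $Y$. So $\ZF_n$ proves the
sentence, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Application: The Meaning of Synthetic Undecidability}\label{sec:app}

We can now say exactly what synthetic statements establish.

\begin{theorem}\label{thm:dictionary}
Let $p$ and $q$ be predicates on numbers, defined by pure formulas without parameters.
In each row below, the type theory proves the synthetic statement iff $\ZF_\omega$ proves
the ordinary one. The same holds with $\Ext$ added.
\[
\begin{array}{c|l|l|l}
 & \text{type theory} & \text{synthetic statement} & \text{ordinary statement}\\\hline
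1 & \CIC+\EM & \dec p & p\text{ is computable}\\
2 & \CIC+\EM & \enum p & p\text{ is computably enumerable}\\
3 & \CIC+\EM & p\preceq q & p\text{ is many-one reducible to }q\\
4 & \CIC+\EM & \dec q\to\dec p & p\text{ is Turing reducible to }q\\
5 & \CIC+\EM+\CT & \neg\dec p & p\text{ is not computable}\\
6 & \CIC+\EM+\CT & \neg\enum p & p\text{ is not computably enumerable}
\end{array}
\]
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:main} for the first four rows. The statements in rows 1--3 assert
the existence of a function with a property that does not depend on the ideal. As $\Rec$
is the least ideal, they hold in all ideals iff they hold in $\Rec$.

For row 4, note that $(\dec p)^\I$ holds iff the characteristic function of $p$ lies in
$\I$. If $p$ is Turing reducible to $q$, the implication therefore holds in every ideal.
For the converse, take the ideal of all functions computable from $q$. Rows 5 and 6
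follow from Theorem~\ref{thm:ct}.
\end{proof}

Row 4 delimits the method of reduction from a seed problem. Without $\CT$, one can derive
the decidability of the halting problem from that of $q$ exactly if $q$ is provably
Turing-hard for it. Row 5 shows that with $\CT$ every provably undecidable problem is
within reach, including those of intermediate degree.

Soundness is not restricted to our arithmetical language. Let $p,q:\Nat\to\Prop$ be any
closed terms, and suppose that $p\preceq q$ is proved using $\EM$, $\Ext$, $\RC$ and
$\CT$. In the model for $\Rec$, constructed in $\ZFC_\omega$, the witness is a computable
reduction between the sets that $p$ and $q$ denote. This covers the definition of finite
satisfiability in~\cite{KLW}, which quantifies over types. Over a finite signature it
denotes the ordinary problem: a listable assembly has a finite carrier, and every finite
structure can be placed on an initial segment of $\Nat$, where all its operations and
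relations are computable. For such signatures, the informal passage from reductions to
undecidability in~\cite{KLW} is thus justified, and it remains so if all four assumptions
are added to the development.

\section{Discussion}\label{sec:discussion}

\subsection{Scope and design choices}

The proofs above are on paper and have not been mechanised. They concern the calculus of
Section~\ref{sec:prelims}. The completeness proof uses only constructions that both Coq
and Lean provide. For soundness, we took tree families as the representative of strictly
positive inductive definitions, in the spirit of the reduction of Lean's inductive types
to a few primitives in~\cite{CarneiroThesis}. We make no claim about further features of
the implementations, such as coinduction or Coq's guard checker.

The two directions use the elimination of accessibility in complementary ways. In
Lemma~\ref{lem:trees} it is realised by a fixed-point combinator that ignores the proof,
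as in program extraction, so it creates no uncomputable numerical function. In
Lemma~\ref{lem:reify} it builds types, which carry no computational content in the model,
and there it creates very large objects. This is why the same theory can be compatible
with Church's thesis and as strong as type theory with choice.

The ordinals found in Lemma~\ref{lem:gap} are shown to be inaccessible only in an inner
model. We do not claim that $\CIC+\EM$ proves them inaccessible in $\St$. Using
$L(V_{\omega+\omega})$ in place of $L$ makes this difference invisible to higher-order
arithmetic, and so turns an equiconsistency into a characterisation of theorems.

\subsection{Future work}

We have not determined the strength of $\CIC$ without any axiom. Theorem~\ref{thm:sound}
applies to it, but the proof of Theorem~\ref{thm:complete} does not survive a
double-negation translation. The recursion in Lemma~\ref{lem:reify} needs an actual proof
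of accessibility, which the translated induction principle does not provide. A second
question is whether Theorem~\ref{thm:main} extends to quantifiers over functionals such
as $(\Nat\to\Nat)\to\Nat$, and what then takes the place of Turing ideals.

\end{document}
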